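# Oscillations in the chemostat: the predator–prey cycle is unique, and competitive exclusion can fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two long-standing questions about periodic solutions of the chemostat. First, the nutrient–prey–predator model with Monod kinetics at both levels has at most one periodic orbit, for all parameter values. The orbit exists exactly when the positive equilibrium is unstable. It is then hyperbolic and attracts every positive solution off a single curve. Second, competitive exclusion is false for general increasing growth functions and unrestricted removal rates. A Monod species and a Tessier species, with constant yields, can coexist on one nutrient along an asymptotically stable periodic orbit.

## 1. Introduction

Throughout, constant yield factors have been scaled to 1, and periodic orbits are nonconstant.

### 1.1. The food chain

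The classical predator–prey chemostat is
$$
\begin{aligned}
\dot S&=D(S^0-S)-u(S)x,\\
\dot x&=x\,(u(S)-D)-p(x)y,\qquad p(x)=\frac{mx}{a+x},\\
\dot y&=y\,(p(x)-D).
\end{aligned}\tag{1}
$$
All parameters are positive, and the standard uptake function is Monod's, $u(S)=m_1S/(a_1+S)$. The best previous results are as follows.

- For Monod uptake, a linearly stable positive equilibrium is globally stable, and a linearly unstable one is surrounded by at least one periodic orbit (Butler, Hsu and Waltman [2]; see [13, Chapter 3]).
- Kuang [7] proved uniqueness of the cycle in part of the parameter space.
- Lindström and Cheng [10] proved uniqueness in the limiting case of linear $u$. For Monod uptake they record that "it is still not known whether the limit cycle is unique for all parameters of the system".
- Hsu and Wolkowicz [6] obtained a unique attracting relaxation oscillation for linear $u$ and sufficiently small $D$. They allow any predator response that gives a one-hump prey isocline.

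For linear $u$, the planar reduction of (1) is a Gause system. It can be put in Liénard form, where Zhang's uniqueness theorem [16, 8] applies. This reduction, like the predator–prey reduction used with the recent Liénard criteria of [3], requires the prey equation to be affine in $y$. Saturating uptake destroys that property.

If (1) has no positive equilibrium, its planar reduction shows that it has no periodic orbit. Our first theorem describes all remaining cases.

**Theorem 1.** *Let $u$ be any of the functions*
$$
\frac{m_1S}{a_1+S},\qquad m_1S,\qquad m_1(1-e^{-kS}),\qquad m_1\tanh(kS).
$$
*Suppose that (1) has a positive equilibrium $E^*=(S^*,\lambda,y^*)$, and put*
$$
\Theta=\frac{u(S^*)-D}{a+\lambda}-u'(S^*).
$$

*(a) If $\Theta\le0$, then $E^*$ is asymptotically stable and attracts every positive solution.*

*(b) If $\Theta>0$, then (1) has exactly one periodic orbit. It is hyperbolic and orbitally asymptotically stable. It attracts every positive solution outside the one-dimensional stable manifold of $E^*$.*

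*The same conclusions hold for every smooth $u$ with $u(0)=0$ and $u'>0$ that satisfies condition (C) of Section 3.1.*

The main new statement is (b), which has no restriction on the parameters. In particular, (1) has no fold of cycles and no bistability. For the four listed functions, hyperbolicity implies that the cycle depends analytically on the parameters throughout the region $\Theta>0$.

The proof measures time by the cumulative net per-capita growth of the prey. In this time, minus the divergence is, up to a total derivative, a convex function of one velocity plus a convex function of another. We show that the average of each term is nondecreasing along nested cycles. This last step is a convexity version of Zhang's comparison of divergence integrals [16].

### 1.2. Competition

The other basic chemostat model is
$$
\dot S=D(S^0-S)-\sum_{i}u_i(S)x_i,\qquad \dot x_i=x_i\,(u_i(S)-D_i),\tag{2}
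$$
where each $u_i$ is increasing and $u_i(0)=0$. Define the break-even concentration $\lambda_i$ by $u_i(\lambda_i)=D_i$. Suppose that the smallest $\lambda_i$ belongs to a single species and is below $S^0$. The *competitive exclusion principle* asserts that this species eliminates all the others. It has been proved:

- for all increasing $u_i$ when every $D_i=D$ (Armstrong and McGehee [1]);
- for all $D_i$ when every $u_i$ is Monod (Hsu [5]);
- for all $D_i$ and a larger class of $u_i$ (Wolkowicz and Lu [14]);
- for general $u_i$ when the $D_i$ are sufficiently close to $D$ (Wolkowicz and Xia [15], Li [9]).

Whether it holds for all increasing $u_i$ and all $D_i$ has remained open; see [4]. In 2010 this was described as a "major open problem" that "remains unresolved after more than thirty years" [12]. The answer is negative, even for concave growth functions.

**Theorem 2.** *There are parameters for which the two-species system (2), with*
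$$
u_1(S)=\frac{m_1S}{a_1+S},\qquad u_2(S)=m_2(1-e^{-kS}),\qquad D_1=D_2>D,
$$
*satisfies $0<\lambda_2<\lambda_1<S^0$ and has a hyperbolic, orbitally asymptotically stable periodic orbit with $x_1,x_2>0$.*

Both species therefore survive from an open set of initial data. By hyperbolicity this persists under small changes of all parameters, including changes that make $D_1\neq D_2$. The removal rates in our example are very large compared with $D$, and we do not claim that they are biologically typical.

Oscillatory coexistence is known for self-reproducing resources [1] and for variable yields [11]. There, a single consumer already oscillates with its resource. We use the idea from [1] that fluctuations favour the competitor with the less concave response. In (2), however, neither species can oscillate alone (use the Dulac function $1/x_i$), so competition itself must drive the oscillation.

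## 2. Convex averages on nested cycles

Let $U\subset\mathbb R^2$ be open and connected, and suppose it meets each vertical line in an interval, possibly empty. Consider a smooth system on $U$ of the form
$$
\frac{d\xi}{d\sigma}=\Phi(\xi,Y),\qquad \frac{dY}{d\sigma}=\xi,\qquad \Phi_Y<0.\tag{3}
$$
Write $\langle\cdot\rangle_\Gamma$ for the $\sigma$-average over a periodic orbit $\Gamma$.

**Lemma 3.** *Let $\Gamma$ be a periodic orbit of (3). Let $\psi(\xi)$ be smooth and convex, and put $\bar\psi=\langle\psi\rangle_\Gamma$.*

*(a) We have $\bar\psi\ge\psi(0)$, with strict inequality if $\psi$ is strictly convex.*

*(b) If a periodic orbit $\gamma$ surrounds $\Gamma$, then $\langle\psi\rangle_\gamma\ge\bar\psi$.*

*(c) Suppose that $\Gamma$ has multiplier 1. On a transversal, take a coordinate $s$ that vanishes on $\Gamma$ and is positive outside. Let $\gamma_s$ be the arc from $s$ to its first return $P(s)$. Then there are constants $c,C\ge0$ such that, for small $s>0$,*
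$$
\int_{\gamma_s}(\psi-\bar\psi)\,d\sigma\ \ge\ cs-Cs^2 .
$$
*If $\psi$ is strictly convex, one can take $c>0$.*

**Proof.** *Step 1: the shape of a periodic orbit.* On a vertical line, the sets $\{\Phi>0\}$ and $\{\Phi<0\}$ are intervals transverse to the flow. So $\Gamma$ meets each of them at most once.

At a point of $\Gamma$ where $\Phi=0$, we have $\xi\ne0$ and $\xi_{\sigma\sigma}=\Phi_Y\xi\neq0$. The critical points of $\xi$ along $\Gamma$ are therefore nondegenerate, with $\xi>0$ at maxima and $\xi<0$ at minima. Every descent from a maximum to a minimum crosses $\xi=0$, so there is only one descent.

Thus $\Gamma$ consists of two graphs $Y_-(\xi)\le Y_+(\xi)$ over an interval $J=[-\alpha,\beta]$ with $\alpha,\beta>0$. Over the interior of $J$, we have $\Phi>0$ on the lower graph and $\Phi<0$ on the upper one. The time that $\Gamma$ spends per unit of $\xi$ is
$$
\rho_\Gamma(\xi)=\frac1{\Phi(\xi,Y_-(\xi))}+\frac1{|\Phi(\xi,Y_+(\xi))|}.
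$$

*Step 2: a decomposition of $\psi$.* Since $\xi\,d\sigma=dY$, we have $\langle\xi\rangle_\Gamma=0$. Jensen's inequality gives (a).

Let $\ell$ be the affine function that agrees with $\psi$ at $-\alpha$ and $\beta$. Then $\psi\le\ell$ on $J$, so $\bar\psi\le\ell(0)$. Choose $b_1,b_2$ so that
$$
k(\xi)=\psi(\xi)-\bar\psi-b_1\xi-b_2|\xi|
$$
vanishes at $-\alpha$ and $\beta$. The inequality $\bar\psi\le\ell(0)$ says that $b_2\ge0$.

The function $k$ is convex on each side of $0$, and $k(0)\le0$ by (a). Hence
$$
k\le0\ \text{ on }J,\qquad k\ge0\ \text{ outside }J .
$$
If $\psi$ is strictly convex, then $k<0$ on $(-\alpha,0)$.

*Step 3: comparison.* For (c), first take the transversal $\{(0,Y_+(0)+s)\}$. Let $\gamma$ denote either the orbit in (b), started at its upper crossing of $\xi=0$, or the arc $\gamma_s$ with $s>0$ small.

Along $\gamma$, the coordinate $\xi$ decreases from $0$ to a minimum, increases to a maximum, and decreases to $0$. In case (b) this is Step 1. For $\gamma_s$ it follows from $C^2$-closeness to $\Gamma$. Let $Y_0,Y_1,Y_2$ be the successive heights at which $\gamma$ meets $\xi=0$. Since $\gamma$ lies outside $\Gamma$,
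$$
\int_\gamma|\xi|\,d\sigma=Y_0+Y_2-2Y_1\ \ge\ 2\big(Y_+(0)-Y_-(0)\big)=\int_\Gamma|\xi|\,d\sigma .
$$
Also $\int_\gamma\xi\,d\sigma=Y_2-Y_0$.

The arc $\gamma$ passes each nonzero level $\xi\in(-\alpha,\beta)$ at most once in each direction. It does so above $Y_+$ or below $Y_-$, where $|\Phi|$ is larger than on the corresponding graph of $\Gamma$. Its time density therefore satisfies $\rho_\gamma\le\rho_\Gamma$ on $J$. Subtracting $\int_\Gamma(\psi-\bar\psi)\,d\sigma=0$ and using Step 2, we obtain
$$
\int_\gamma(\psi-\bar\psi)\,d\sigma\ \ge\ \int_J|k|\,(\rho_\Gamma-\rho_\gamma)\,d\xi+b_1(Y_2-Y_0).\tag{4}
$$
In case (b) we have $Y_2=Y_0$, which proves (b).

In case (c) we have $Y_2-Y_0=P(s)-s=O(s^2)$, which gives the claim with $c=0$. Now let $\psi$ be strictly convex, and fix a compact interval $J'\subset(-\alpha,0)$ of positive length. Transition maps between transversals are diffeomorphisms. So over $J'$ the upper branch of $\gamma_s$ lies at least $c_1s$ above $Y_+$, for some $c_1>0$. Since $\Phi_Y<0$, it follows that $\rho_\Gamma-\rho_{\gamma_s}\ge c_2s$ on $J'$, for some $c_2>0$. As $k<0$ on $J'$, (4) gives the claim with $c>0$.

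*Step 4: other transversals.* The flow carries any other transversal to the one just used by a smooth map $h$ with $h(0)=0$ and $h'(0)>0$. Let $N(s)$ be the integral of $\psi-\bar\psi$ along the connecting arc; it is smooth in $s$. The one-turn integrals starting at $s$ and at $h(s)$ differ by $N(P(s))-N(s)=O(s^2)$. This proves (c) in general. ∎

## 3. Proof of Theorem 1

### 3.1. Reduction to the plane

Rescale time and concentrations so that $D=S^0=1$. This preserves the form of $u$ and $p$ and the sign of $\Theta$. The quantity $S+x+y-1$ is a constant multiple of $e^{-t}$. So all periodic orbits and $\omega$-limit sets lie in the triangle
$$
T=\{S,x,y\ge0:\ S+x+y=1\}.
$$
Put
$$
z=x+y,\qquad f(z)=u(1-z),\qquad r(z)=f(z)-1,\qquad G(z)=\frac z{f(z)}.
$$
On $T$ the system becomes
$$
\dot x=x\,r(z)-y\,p(x),\qquad \dot y=y\,(p(x)-1),\tag{5}
$$
and for $z<1$,
$$
\dot z=x\,r(z)-y=f(z)\,\big(x-G(z)\big).\tag{6}
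$$

The existence of $E^*$ implies $m>1$ and $\lambda=a/(m-1)$. With $z^*=\lambda+y^*$, it also gives $G(z^*)=\lambda$ and $y^*=\lambda r(z^*)>0$. Since $r'<0$ and $r(1)=-1$, the function $r$ has a unique zero $K\in(z^*,1)$.

The map $G$ is increasing and restricts to a diffeomorphism of $(0,K)$ onto itself. In particular $E^*$ is the only positive equilibrium, and every periodic orbit surrounds it.

At a maximum of $z$ on a periodic orbit, (6) gives $r(z)=y/x>0$. So every periodic orbit lies in
$$
\Omega=\{x>0,\ y>0,\ z<K\}.
$$

Define $Q$ on $(0,K)$ by
$$
Q(G(z))=-\frac{G(z)\,r'(z)}{r(z)} .
$$
The hypothesis on $u$ that we use is

> **(C)** $Q$ is convex on $(0,K)$.

At $E^*$ the Jacobian of (5) has determinant $(1-\lambda r'(z^*))\,y^*p'(\lambda)>0$ and trace
$$
\lambda\Theta=r(z^*)\Big(\frac{\lambda}{a+\lambda}-Q(\lambda)\Big).\tag{7}
$$

### 3.2. Verification of (C)

**Lemma 4.** *The four uptake functions of Theorem 1 satisfy (C).*

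**Proof.** Put $v=1/f$. On $(0,K)$ we have $0<v<1$, $G=zv$ and
$$
Q=\frac{z\,v'(z)}{1-v}.
$$
In all four cases $f$ is concave and decreasing. Hence $v$ and $G$ are increasing convex functions of $z$, and $z$ is a concave function of $G$. Regarding $G$ as a function of $v$, we find
$$
\frac{d^2G}{dv^2}=\frac{2v'^2-vv''}{v'^3}=\frac{v^3f''}{v'^3}\le0 .
$$
So $v$, and with it $1/(1-v)$, is an increasing convex function of $G$.

A product of nonnegative increasing convex functions is convex. Since $zv'$ is positive and increasing, it remains to show that $zv'$ is convex in $G$. With suitable positive constants $A,B,k$ (and $A=0$ for linear uptake), we have $v>A$ and:

| uptake | $v$ | $zv'$ |
|---|---|---|
| Monod or linear | $A+B/(1-z)$ | $G\,(v-A)^2/(Bv)$ |
| $m_1(1-e^{-kS})$ | $A/(1-e^{-k(1-z)})$ | $(k/A)\,G\,(v-A)$ |
| $m_1\tanh (kS)$ | $A\coth (k(1-z))$ | $(k/A)\,Gv-kAz$ |

The function $(v-A)^2/v$ is increasing and convex for $v>A$. Each entry in the last column is therefore convex in $G$; in the third row we also use the concavity of $z$. ∎

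From now on we use only (C).

### 3.3. One time variable and two charts

On $\Omega$ introduce a new time by
$$
d\sigma=r(z)\,dt .
$$
Put $\kappa=(m-1)/m\in(0,1)$ and define
$$
\begin{aligned}
\xi_1&=x-\lambda, & Y_1&=\frac y\kappa+x-\lambda\ln x,\\
\xi_2&=G(z)-\lambda,\qquad & Y_2&=Y_1-\int_0^z\frac{r(\zeta)}{f(\zeta)}\,d\zeta .
\end{aligned}
$$

**Lemma 5.** *Each of $(\xi_1,Y_1)$ and $(\xi_2,Y_2)$ is a global chart on $\Omega$ in which (5), in the time $\sigma$, has the form (3).*

**Proof.** From $p(x)-1=\kappa\,p(x)(1-\lambda/x)$ we get
$$
\dot Y_1=\frac{y(p-1)}{\kappa}+\Big(1-\frac\lambda x\Big)(xr-yp)=(x-\lambda)\,r .
$$
So $dY_1/d\sigma=\xi_1$. By (6),
$$
\frac{dY_2}{d\sigma}=(x-\lambda)-(x-G)=\xi_2 .
$$

Fix $x$. Then $y$ ranges over an interval, $\partial_yY_1=1/\kappa>0$, and
$$
\frac{d\xi_1}{d\sigma}=x-p(x)\,\frac{y}{r(x+y)}
$$
has negative $y$-derivative, because $r>0>r'$.

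Now fix $z$ instead, so that $x=z-y$. Again $y$ ranges over an interval. We have $\partial_yY_2=1/\kappa-1+\lambda/x>0$, and
$$
\frac{d\xi_2}{d\sigma}=\frac{G'(z)f(z)}{r(z)}\,\big(z-y-G(z)\big)
$$
has negative $y$-derivative. ∎

Define
$$
\psi_1(\xi)=-\frac{\lambda+\xi}{a+\lambda+\xi},\qquad \psi_2(\xi)=Q(\lambda+\xi).
$$
The function $\psi_1$ is strictly convex, and $\psi_2$ is convex by (C).

**Lemma 6.** *On $\Omega$, the divergence of (5) satisfies*
$$
\operatorname{div}=\frac d{dt}\ln\frac{xy\,f(z)}{a+x}-r(z)\big[\psi_1(\xi_1)+\psi_2(\xi_2)\big].\tag{8}
$$

**Proof.** We have $\operatorname{div}=r+xr'-yp'+p-1$. By (5) and (6), the logarithmic derivative in (8) equals
$$
\Big(r-\frac{yp}x\Big)+(p-1)+r'\cdot(x-G)-\frac{xr-yp}{a+x}.
$$
Since $p/x-p/(a+x)=p'$, this is
$$
\operatorname{div}-Gr'-\frac{xr}{a+x}=\operatorname{div}+r\psi_2+r\psi_1. \qquad ∎
$$

For a periodic orbit $\Gamma$ put
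$$
M(\Gamma)=\langle\psi_1(\xi_1)\rangle_\Gamma+\langle\psi_2(\xi_2)\rangle_\Gamma .
$$
By (8), the multiplier of $\Gamma$ is $\exp\big(-M(\Gamma)\oint_\Gamma d\sigma\big)$. So $\Gamma$ is hyperbolic and attracting exactly when $M(\Gamma)>0$.

**Proposition 7.** *Let $\Gamma$ be a periodic orbit of (5).*

*(i) If $\Theta\le0$, then $M(\Gamma)>0$.*

*(ii) If a periodic orbit $\gamma$ surrounds $\Gamma$, then $M(\gamma)\ge M(\Gamma)$.*

*(iii) If $M(\Gamma)=0$, then $\Gamma$ repels nearby orbits on its inner side.*

**Proof.** We apply Lemma 3 to $\psi_1$ in the first chart and to $\psi_2$ in the second. Part (a) and (7) give
$$
M(\Gamma)>\psi_1(0)+\psi_2(0)=-\lambda\Theta/r(z^*),
$$
which proves (i). Part (b) gives (ii).

For (iii), take a straight transversal with coordinate $s$ and return map $P$, as in Lemma 3(c). Since $M(\Gamma)=0$, we have $P(s)-s=O(s^2)$. Let $\nu(s)\neq0$ be the normal component of the vector field on the transversal. Liouville's formula and (8) give
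$$
\ln P'(s)=\ln\frac{\nu(s)}{\nu(P(s))}+\int_{\gamma_s}\operatorname{div}\,dt
=-\int_{\gamma_s}(\psi_1+\psi_2)\,d\sigma+O(s^2).
$$
The averages of $\psi_1$ and $\psi_2$ over $\Gamma$ sum to zero. Lemma 3(c) therefore yields $\ln P'(s)\le-cs+O(s^2)$ as $s\downarrow0$, with $c>0$.

Hence $P''(0)<0$, and $P(s)<s$ for all small $s\ne0$. For $s<0$ this means that orbits move away from $\Gamma$. ∎

### 3.4. The global dynamics

**Limit sets avoid the boundary.** This step is standard [13]; we include it for completeness. Let $\omega$ be the $\omega$-limit set of a positive solution of (1).

The boundary equilibria are $E_0$, where $(x,y)=(0,0)$, and $E_1$, where $(x,y)=(K,0)$. Both are hyperbolic. Since $r(0)>0$ and $p(K)>1$, no positive solution converges to either. Their stable sets in $T$ are $\{x=0\}$ and $\{y=0,\ x>0\}$.

Every point of $\partial T$ outside the segment $[E_0,E_1]$ leaves $T$ in backward time, so it is not in $\omega$. The Butler–McGehee lemma [13] states that an $\omega$-limit set which properly contains a hyperbolic equilibrium contains another point of its stable manifold. Hence $E_0\notin\omega$. Points strictly between $E_0$ and $E_1$ tend to $E_0$ in backward time, so they are not in $\omega$ either. The same lemma then gives $E_1\notin\omega$. Thus $\omega$ lies in the interior of $T$.

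Below we also use that an asymptotically stable equilibrium or periodic orbit cannot meet the $\alpha$-limit set of a point outside it.

**The case $\Theta<0$.** Here $E^*$ is a sink, and every periodic orbit is attracting by Proposition 7(i). Suppose that a periodic orbit exists, and take a point of $T\setminus\{E^*\}$ close to $E^*$. Its backward orbit stays inside the cycle and away from $E^*$. By the Poincaré–Bendixson theorem its $\alpha$-limit set is a periodic orbit, which is impossible. So there is no periodic orbit.

**The case $\Theta=0$.** A periodic orbit would be hyperbolic by Proposition 7(i). It would therefore persist when $a$ is increased slightly with $\lambda$ fixed, that is, with $m=1+a/\lambda$. This change preserves (C) and, by (7), makes $\Theta<0$. So again there is no periodic orbit.

**Proof of (a).** By the Poincaré–Bendixson theorem, every orbit in the interior of $T$ now accumulates at $E^*$.

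If $\Theta<0$, then $E^*$ is a sink of (1). If $\Theta=0$, the planar eigenvalues are nonzero and purely imaginary, and the local return map has no fixed point other than $E^*$. So $E^*$ is attracting or repelling in $T$. It is attracting, since orbits accumulate at it. The plane of $T$ is a centre manifold and the transverse eigenvalue is $-1$, so $E^*$ is asymptotically stable for (1).

The limit set $\omega$ of any positive solution is closed, invariant and contained in the interior of $T$. It therefore contains $E^*$, and by asymptotic stability it equals $\{E^*\}$.

**Proof of (b).** Now $E^*$ is a source in $T$. By the Poincaré–Bendixson theorem, an orbit leaving $E^*$ converges to a periodic orbit $\Gamma$ from the inside. This connecting orbit cannot cross a periodic orbit, so every other periodic orbit surrounds $\Gamma$.

Since $\Gamma$ is approached from the inside, $M(\Gamma)\ge0$, and Proposition 7(iii) excludes equality. By Proposition 7(ii), every periodic orbit is therefore hyperbolic and attracting.

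Suppose there is a second one, $\gamma$. The closed annulus between $\Gamma$ and $\gamma$ is invariant and contains no equilibrium. So the $\alpha$-limit set of a point just outside $\Gamma$ is a periodic orbit, which is impossible. Thus $\Gamma$ is unique, and it attracts every interior point of $T$ except $E^*$.

For the full system (1), the additional multiplier of $\Gamma$ is $e^{-t_\Gamma}$, where $t_\Gamma$ is the period. So $\Gamma$ is hyperbolic and attracting in $\mathbb R^3$.

If the limit set $\omega$ of a positive solution contains a point other than $E^*$, then it contains $\Gamma$, and hence equals $\Gamma$. Otherwise the solution lies on the stable manifold of $E^*$. This manifold is one-dimensional, because $E^*$ has the eigenvalue $-1$ and two eigenvalues with positive real part. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

As in [6], we start from a limiting system with a continuum of closed loops and determine which of them survive. Here the limit is a Lotka–Volterra centre, and the relative abundance of the two species is a slow variable.

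### 4.1. The limiting oscillator and the choice of constants

Consider, with $'=d/d\tau$,
$$
s'=1-X,\qquad X'=sX\qquad (s\in\mathbb R,\ X>0).\tag{9}
$$
Its nonconstant orbits are the closed level curves
$$
X-1-\ln X+\tfrac12s^2=E,\qquad E>0 .
$$
Put $M_j(E)=\oint s^j\,d\tau$. These are smooth functions of $E>0$. The symmetry $(s,\tau)\mapsto(-s,-\tau)$ shows that $M_j=0$ for odd $j$.

As $E\to0$, the pair $(s,\ln X)/\sqrt{2E}$ tends to a harmonic oscillation of amplitude 1. The moments $\mu_j=M_j/M_0$ therefore satisfy $\mu_2\sim E$ and $\mu_4\sim\frac32E^2$. Consequently
$$
\tfrac32\mu_2^2-\tfrac56\mu_4\sim\tfrac14E^2 .
$$
Since $\mu_2$ is positive and tends to $0$, its derivative is positive at some arbitrarily small values of $E$. We can thus fix $E_\circ>0$ at which
$$
\frac{d\mu_2}{dE}>0,\qquad I:=\tfrac32\mu_2M_2-\tfrac56M_4>0 .\tag{10}
$$
Define the positive constants
$$
c=\mu_2(E_\circ),\qquad d=\frac{3I}{16\,M_2(E_\circ)}.\tag{11}
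$$

### 4.2. The chemostat

For small $\varepsilon>0$ put
$$
\delta=d\varepsilon^2,\qquad k=\frac{2\varepsilon}{\delta},\qquad D=1,\qquad S^0=2,
$$
and define
$$
u_2(S)=\frac{(1+\varepsilon)e^{k}}{2\varepsilon\delta}\,(1-e^{-kS}),\qquad D_1=D_2=L:=u_2(1)-\frac{\varepsilon c}{\delta},
$$
$$
a_1=\frac1{\delta^2L},\qquad u_1(S)=\frac{L(1+a_1)S}{a_1+S}.
$$
For small $\varepsilon$ we have $L>D$ and $u_1(1)=L<u_2(1)$. Hence $0<\lambda_2<\lambda_1=1<S^0$.

Put $\eta=1/(\delta L)$, so that $a_1=\eta/\delta$. Explicitly,
$$
\eta=\frac{2\varepsilon e^{-k}}{(1+\varepsilon)(1-e^{-k})-2c\varepsilon^2e^{-k}},\qquad k=\frac{2}{d\varepsilon}.
$$
When extended by zero to $\varepsilon\le0$, both $\eta$ and $a_1$ are smooth near $\varepsilon=0$ and vanish there to infinite order.

Substitute $S=1+\delta s$, $X_i=Lx_i$ and $t=\delta\tau$. System (2) becomes exactly
$$
s'=1-\delta s-\sum_{i=1}^2\big(1+\eta g_i(s)\big)X_i,\qquad X_i'=g_i(s)X_i,\tag{12}
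$$
where $g_i(s)=\delta\,\big(u_i(1+\delta s)-L\big)$. Direct substitution gives
$$
g_1(s)=\frac{s}{1+a_1+\delta s},\qquad g_2(s)=(1+\varepsilon)\frac{1-e^{-2\varepsilon s}}{2\varepsilon}+\varepsilon c .
$$
For bounded $s$, these functions are smooth in $(s,\varepsilon)$ near $\varepsilon=0$. We have $g_1=s+O(\varepsilon^2)$ and $g_2=g_1+\varepsilon h$, where $h$ is smooth and
$$
h|_{\varepsilon=0}=c+s-s^2 .
$$

Let $X=X_1+X_2$, $w=X_2/X$ and $g=g_1+\varepsilon wh$. Then (12) reads
$$
s'=1-X-\delta s-\eta gX,\qquad X'=gX,\qquad w'=\varepsilon w(1-w)h .\tag{13}
$$
At $\varepsilon=0$ this is (9) together with $w'=0$.

Put $H(s)=\int_0^sh$, and extend the energy by
$$
E=X-1-\ln X+\int_0^sg_1+\varepsilon wH(s).
$$
Then $E'=(X-1)g+gs'+\varepsilon Hw'$. By (13), we obtain the exact identity
$$
E'=\varepsilon^2\big[\,w(1-w)Hh-d\,sg\,\big]-\eta g^2X .\tag{14}
$$

### 4.3. Existence of the periodic orbit

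Use $(E,w)$ as coordinates on the section $\{s=0,\ X>1\}$. Near $(E_\circ,\frac14)$ and for small $|\varepsilon|$, the section is transverse to the flow and the first return map is smooth in $(E,w,\varepsilon)$. By (13) and (14), it has the form
$$
\Pi_\varepsilon(E,w)=\big(E+\varepsilon^2A(E,w,\varepsilon),\ \ w+\varepsilon B(E,w,\varepsilon)\big)
$$
with $A$ and $B$ smooth. Their values at $\varepsilon=0$ are integrals over the orbits of (9).

At $\varepsilon=0$, the even part of
$$
Hh=\big(cs+\tfrac12s^2-\tfrac13s^3\big)(c+s-s^2)
$$
is $\frac32cs^2-\frac56s^4$. Therefore
$$
\begin{aligned}
A(E,w,0)&=w(1-w)\big(\tfrac32cM_2-\tfrac56M_4\big)-d\,M_2,\\
B(E,w,0)&=w(1-w)\,M_0\,(c-\mu_2).
\end{aligned}
$$
By (10) and (11), both vanish at $(E_\circ,\frac14)$. At that point
$$
A_w=\frac I2>0,\qquad B_E=-\frac3{16}M_0\frac{d\mu_2}{dE}<0,\qquad B_w=0 .\tag{15}
$$
So the Jacobian of $(A,B)$ with respect to $(E,w)$ is invertible. The implicit function theorem gives a common zero
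$$
(E_\varepsilon,w_\varepsilon)=(E_\circ,\tfrac14)+O(\varepsilon),
$$
which is a fixed point of $\Pi_\varepsilon$.

On the corresponding periodic orbit, $s$ is bounded, $X>0$ and $w=\frac14+O(\varepsilon)$. For small $\varepsilon>0$ it is therefore a periodic orbit of (2) with $S,x_1,x_2>0$.

### 4.4. Stability

The two nontrivial Floquet multipliers are the eigenvalues of
$$
D\Pi_\varepsilon=\begin{pmatrix}1+\varepsilon^2A_E&\varepsilon^2A_w\\ \varepsilon B_E&1+\varepsilon B_w\end{pmatrix}
$$
at the fixed point. There $B_w=O(\varepsilon)$, by (15). The discriminant of the characteristic polynomial is thus
$$
(\varepsilon^2A_E-\varepsilon B_w)^2+4\varepsilon^3A_wB_E=4\varepsilon^3A_wB_E+O(\varepsilon^4).
$$
By (15) this is negative for small $\varepsilon>0$. So the multipliers are complex conjugates and have the same modulus.

In the coordinates $(s,\ln X_1,\ln X_2)$, the divergence of (12) is
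$$
-\delta-\eta\sum_{i=1}^2\frac{dg_i}{ds}\,X_i<0 .
$$
By Liouville's formula, the product of the two multipliers is less than 1. Both therefore lie strictly inside the unit circle. The orbit is hyperbolic and orbitally asymptotically stable for every sufficiently small $\varepsilon>0$. Theorem 2 is proved. ∎
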